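\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[textwidth=440pt,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title[The critical step size of the MBO scheme]{Large data limit of the MBO scheme for data clustering: the critical step size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-class MBO scheme with step size $h$ on a random geometric graph with bandwidth $\eps$, built from $n$ samples of a $k$-dimensional manifold. For $\eps\gtrsim n^{-1/(k+2)}$ we prove that the scheme converges to mean curvature flow if and only if $e^{-h/\eps^2}\ll\sqrt h$. The critical step size is thus $\eps^2\log(1/\eps)$ to leading order.

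For sparser graphs we give a sufficient condition. It implies convergence for $h\gg\eps$, as conjectured by Laux and Lelmi, at all bandwidths above the connectivity scale (with one more logarithm if $k=2$). No assumption on the spectrum of the manifold is needed, and the convergence result extends to the scheme with a frequency cut-off.

\medskip
\noindent\textbf{Keywords:} Graph MBO, clustering, pinning, viscosity solutions, stochastic homogenization.

\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020):} 35D40 (primary), 35R02, 53E10, 60D05.
\end{abstract}

\section{Introduction}

Merriman, Bence and Osher \cite{MBO} proposed to compute mean curvature flow by alternating linear diffusion with thresholding. Bertozzi and her collaborators \cite{MKB,vG} carried this algorithm over to graphs, where it serves to cluster data. With two classes, one labels the vertices by $\pm1$, fixes a step size $h>0$, and repeats two operations:
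\begin{enumerate}
\item \textbf{Diffusion.} Apply the graph heat operator $e^{-h\Delta}$ to the labels.
\item \textbf{Thresholding.} Take the sign of the result as the new labels.
\end{enumerate}
If $h$ is too small, the labels do not move. We ask how small $h$ may be when the vertices are $n$ random points of a $k$-dimensional manifold and the edges have length at most $\eps$.

Laux and Lelmi \cite{LL} proved that the scheme converges almost surely to a weighted mean curvature flow under three restrictions. The step size is at least a negative power of $\log n$, the bandwidth satisfies $(\log n/n)^{1/(k+4)}\ll\eps\ll h^{3/2}$, and the eigenvalues of the limiting Laplacian are simple and uniformly separated. They conjectured that convergence holds whenever $\eps\ll h$, and that this scaling is critical. This is the case on the planar grid, by work of Misiats and Yip \cite{MY}. In the opposite direction, van Gennip, Guillen, Osting and Bertozzi \cite[Theorem 4.2]{vG} showed that the scheme is pinned when $h$ is below a small multiple of $\eps^2$.

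We prove the conjectured convergence and show that, on random graphs, the critical step size is much smaller than $\eps$. Theorem~\ref{thm:conv} gives convergence when
\[
n\eps^k\gg\log n,\qquad e^{-h/\eps^2}\ll\sqrt h,\qquad n\eps^{k-2}h^2\gg\log n,
\]
with an additional logarithm in the last condition if $k=2$. The middle condition has a simple meaning. With probability $e^{-h/\eps^2}$ the random walk does not jump during one step, so each vertex votes for its own label with this weight. Curvature changes the vote by an amount of order $\sqrt h$. Theorem~\ref{thm:sharp} shows that this condition alone is necessary and sufficient when $\eps\gtrsim n^{-1/(k+2)}$, a range that contains the bandwidths of \cite{LL}. Theorem~\ref{thm:pin} is a quantitative pinning result for all bandwidths above the connectivity scale. For $\eps\ll n^{-1/(k+2)}$ our necessary and sufficient conditions need not match; see Remark~\ref{rem:gap}.

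Let us describe the proofs. As in \cite{BG,LL}, convergence follows from monotonicity and a consistency estimate for one step (Theorem~\ref{thm:cons}). This estimate requires the diffused labels up to an error $o(\sqrt h)$. On sparse graphs the graph Laplacian is not pointwise consistent, and the qualitative homogenization that we use comes with no rate. We therefore avoid comparing the graph and manifold heat kernels to that accuracy. Instead, we show that the diffused indicator of a half-space concentrates around its mean. For a locally constant density, a rotation shows that the mean is almost zero. The gradient of the density and the curvature of the interface are perturbations of size $\sqrt h$, and their effect can be computed from a qualitative limit.

Several tools are borrowed. The regularity estimates follow the compactness method of Avellaneda and Lin \cite{AL}. Bounding the influence of one sample by the gradient of a Green function is a standard idea in stochastic homogenization; see Gloria and Otto \cite{GO}. We compare graphs with the continuum through transport maps, as do Garc\'ia Trillos and Slep\v cev \cite{GS}. The pinning proof uses the thresholding energy of Esedo\=glu and Otto \cite{EO}.

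Lipschitz estimates for graph Laplacians were obtained by Calder, Garc\'ia Trillos and Lewicka \cite{CGL} on manifolds for larger bandwidths, and by Armstrong and Venkatraman \cite{AV} for Poisson clouds in Euclidean space down to the percolation threshold. We prove the version that we need. Laux and Ullrich \cite{LU} established convergence of a median filter on random points of the flat torus, where the kernel is prescribed and is not the graph heat kernel. Cheng and Wu \cite{CW} recently gave uniform estimates for powers of a Gaussian transition matrix. Their error is $o(\sqrt h)$ only if $n\eps^{k+2}\gg\log n$.

\medskip
Section~\ref{sec:scheme} defines the two algorithms and Section~\ref{sec:main} states the main results. Section~\ref{sec:level} recalls the level set flow. Section~\ref{sec:step} states the estimates for one step of the scheme, and Section~\ref{sec:proofs} contains the proofs. The Appendix supplies some basic analytic and probabilistic tools.

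\medskip
\textbf{Notation.} We write $a\lesssim b$ for $a\le Cb$, and $a\ll b$ for $a/b\to0$ as $n\to\infty$. The constants $C,c>0$ may change from line to line. They depend on the manifold, the density and the kernel, and all estimates are for large $n$. We usually omit the index of $\eps_n$ and $h_n$, and put
\[
\tau:=h/\eps^2,\qquad N:=n\eps^k.
\]
An event has \emph{overwhelming probability} if its complement has probability $O(n^{-a})$ for every $a$. Balls are $B_r(x):=\{y\in M:|y-x|<r\}$, with the Euclidean distance.

\section{The MBO scheme on graphs}\label{sec:scheme}

Let $M\subset\R^d$ be a smooth closed connected submanifold of dimension $k\ge2$. Let $X_1,X_2,\dots$ be independent with law $\nu=\rho\Vol$, where $\rho$ is smooth and positive. Put $V_n=\{X_1,\dots,X_n\}$ and $\mu=\frac1n\sum_{i\le n}\delta_{X_i}$. The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, Lipschitz on $[0,1]$ and zero on $(1,\infty)$, with $\eta(0)>0$. Define
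\begin{equation}\label{eq:defs}
\begin{gathered}
w(x,y)=\eps^{-k}\eta(|x-y|/\eps)\mathbf 1_{x\ne y},\qquad \deg(x)=\int w(x,y)\,d\mu(y),\\
Qv(x)=\frac1{\deg(x)}\int w(x,y)v(y)\,d\mu(y),\qquad m=\deg\cdot\,\mu .
\end{gathered}
\end{equation}
The random walk Laplacian $\Delta_n=\eps^{-2}(I-Q)$ is self-adjoint on $L^2(m)$. Let $0=\lambda_1\le\dots\le\lambda_n\le2\eps^{-2}$ be its eigenvalues, with orthonormal eigenvectors $e_1,\dots,e_n$. We also set
\[
C_1=\int_{\R^k}\eta(|a|)\,da,\qquad C_2=\int_{\R^k}\eta(|a|)a_1^2\,da,\qquad\kappa=\frac{C_2}{2C_1},\qquad\xi=\rho^2 .
\]
Given an open set $\Omega\subset M$ with smooth nonempty boundary, the initial labels are $u_n^0=1$ on $V_n\cap\Omega$ and $u_n^0=-1$ elsewhere.

\begin{algorithm}[MBO scheme]\label{alg:full}
Set $u_n^{l+1}=1$ where $e^{-h\Delta_n}u_n^l\ge0$, and $u_n^{l+1}=-1$ elsewhere.
\end{algorithm}

\begin{algorithm}[MBO scheme with a frequency cut-off]\label{alg:cut}
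Fix $K=K_n\le n$ and proceed in the same way, with $e^{-h\Delta_n}$ replaced by
\[
P^Kv:=\sum_{j\le K}e^{-h\lambda_j}\langle v,e_j\rangle_{L^2(m)}\,e_j .
\]
\end{algorithm}

These are the algorithms of \cite{LL}, written for the labels $\pm1$. In both cases we put $u_n(t,x)=u_n^{\lfloor t/h\rfloor}(x)$.

\section{Main results}\label{sec:main}

We always assume
\begin{equation}\label{eq:A}
\eps_n\to0,\qquad h_n\to0,\qquad n\eps_n^k\gg\log n .
\end{equation}
Let $u$ be the viscosity solution of the level set equation \eqref{eq:level} below whose initial value is the signed distance to $\partial\Omega$, positive in $\Omega$. We say that the scheme \emph{converges from $\Omega$} if
\[
u_n(t_n,x_n)=\sign u(t,x)\quad\text{for all large }n
\]
whenever $t_n\to t$, $V_n\ni x_n\to x$ and $u(t,x)\ne0$. This is the notion of convergence in \cite{LL}; we display the time scale $\kappa$ explicitly in \eqref{eq:level}.

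\begin{theorem}[Convergence]\label{thm:conv}
Assume \eqref{eq:A} and
\begin{gather}
e^{-h/\eps^2}\ll\sqrt h,\label{eq:H1}\\
nh^2\gg\begin{cases}\eps^{2-k}\log n&\text{if }k\ge3,\\ \log(2+h/\eps^2)\log n&\text{if }k=2.\end{cases}\label{eq:H2}
\end{gather}
Then almost surely Algorithm~\ref{alg:full} converges from every $\Omega$. There is a constant $C_0=C_0(M,\rho,\eta)$ such that the same holds for Algorithm~\ref{alg:cut} if, in addition,
\begin{equation}\label{eq:H3}
K\ge C_0\Big(\frac{\log(1/h)}h\Big)^{k/2},\quad\text{and either}\quad K\le\frac{\eps^{-k}}{C_0}\quad\text{or}\quad h\ge C_0\eps^2\log n .
\end{equation}
\end{theorem}

The conjectured range of step sizes is a special case.

\begin{corollary}\label{cor}
Assume \eqref{eq:A} and $\eps\ll h$. If $k=2$, assume also $n\eps^2\gtrsim(\log n)^2$. Then the conclusions of Theorem~\ref{thm:conv} hold.
\end{corollary}

\begin{proof}
We have $\tau\gg1/h$, which gives \eqref{eq:H1}. Condition \eqref{eq:H2} follows from $nh^2\gg n\eps^2$ and $\log(2+\tau)\lesssim\log n$.
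\end{proof}

\begin{theorem}[The critical step size]\label{thm:sharp}
Let $\eps_n\to0$, $h_n\to0$ and $\eps_n\gtrsim n^{-1/(k+2)}$. If \eqref{eq:H1} holds, then almost surely Algorithm~\ref{alg:full} converges from every $\Omega$. If \eqref{eq:H1} fails, there is a ball $\Omega$ from which it almost surely does not converge.
\end{theorem}

Taking logarithms shows that \eqref{eq:H1} is equivalent to
\[
\frac h{\eps^2}-\log\frac1\eps+\frac12\log\log\frac1\eps\longrightarrow+\infty .
\]

\begin{theorem}[Pinning]\label{thm:pin}
Assume \eqref{eq:A}. Let $Z_n$ be the set of vertices whose label changes at any time in Algorithm~\ref{alg:full}. Almost surely, for every $\Omega$ and all large $n$,
\[
\frac{\#Z_n}n\le C_\Omega\sqrt h\,\min\big\{e^{h/\eps^2},\,1+nh^{k/2}\big\}.
\]
In particular, only a vanishing fraction of the labels ever changes if $e^{-h/\eps^2}\gg\sqrt h$ or $nh^{(k+1)/2}\ll1$.
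\end{theorem}

\begin{remark}
The parameters of \cite[Theorem 2 and Corollary 1]{LL} satisfy the assumptions of Corollary~\ref{cor} and \eqref{eq:H3}. We do not need the hypothesis made there that consecutive eigenvalues of the limiting Laplacian stay a fixed distance apart. By Weyl's law, that hypothesis cannot hold when $k\ge3$.
\end{remark}

\begin{remark}\label{rem:gap}
Three questions are not settled here.
\begin{enumerate}[(i)]
\item For $\eps\ll n^{-1/(k+2)}$ there is in general a gap between \eqref{eq:H2} and Theorem~\ref{thm:pin}. We do not claim that \eqref{eq:H2} is necessary.
\item For $k=2$ and $\log n\ll n\eps^2\ll(\log n)^2$, condition \eqref{eq:H2} can be stronger than $h\gg\eps$, by a factor of at most $\sqrt{\log n}$ in $h$.
\item We do not determine the critical step size of Algorithm~\ref{alg:cut}.
\end{enumerate}
\end{remark}

\section{The level set equation on a weighted manifold}\label{sec:level}

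Where $\nabla\varphi\ne0$, put
\[
\cF[\varphi]=\operatorname{tr}\nabla^2\varphi-\frac{\nabla^2\varphi(\nabla\varphi,\nabla\varphi)}{|\nabla\varphi|^2}+\nabla\log\xi\cdot\nabla\varphi .
\]
Mean curvature flow with density $\xi$ has the level set equation
\begin{equation}\label{eq:level}
\partial_tu=\kappa\,\cF[u].
\end{equation}
It has a unique continuous viscosity solution for each continuous initial value. We use the comparison principle in the following form. It combines the comparison theorem, the relabeling property and the characterization of subsolutions in \cite[Section 4]{LL}, which go back to \cite{Il,BG}.

\begin{proposition}\label{prop:comp}
Let $u$ be a continuous viscosity solution of \eqref{eq:level}, and let $v:[0,T)\times M\to\{\pm1\}$ be upper semicontinuous. Suppose that, whenever $\varphi$ is smooth and $v-\varphi$ has a local maximum at a point with $t>0$, the following hold at that point:
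\begin{enumerate}[(i)]
\item $\partial_t\varphi\le\kappa\cF[\varphi]$ if $\nabla\varphi\ne0$;
\item $\partial_t\varphi\le0$ if $\nabla\varphi=0$ and $\nabla^2\varphi=0$.
\end{enumerate}
If $v=-1$ on $\{u<0\}$ at time $0$, then the same is true at all later times.
\end{proposition}

\section{One step of the scheme on random graphs}\label{sec:step}

The central estimate is an expansion of the diffused labels near a smooth interface. It keeps the contribution of the walk that does not jump.

\begin{theorem}[Consistency]\label{thm:cons}
Assume \eqref{eq:A}, \eqref{eq:H2} and $h\gg\eps^2$. Almost surely the following holds along every subsequence. Let $V_n\ni x_n\to x$ and $\varphi_n\to\varphi$ in $C^2(M)$, with $\nabla\varphi(x)\ne0$ and $\varphi_n(x_n)/h\to\alpha\in\R$. Let $|f_n|\le1$, with $f_n=\sign\varphi_n$ where $\varphi_n\ne0$. Then
\[
\frac{e^{-h\Delta_n}f_n(x_n)-e^{-h/\eps^2}f_n(x_n)}{\sqrt h}\longrightarrow\frac{\alpha+\kappa\cF[\varphi](x)}{\sqrt{\pi\kappa}\,|\nabla\varphi(x)|}.
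\]
\end{theorem}

We also need to localize the diffusion and to control the frequency cut-off.

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:A}. Almost surely, for large $n$, all $x\in V_n$, $r>0$ and $C\eps^2\le t\le1$,
\[
e^{-t\Delta_n}\mathbf 1_{M\setminus B_r(x)}(x)\le Ce^{-cr/\sqrt t}.
\]
\end{lemma}

\begin{lemma}\label{lem:cut}
Assume \eqref{eq:A} and \eqref{eq:H3}. Almost surely, for large $n$ and all $f:V_n\to[-1,1]$, we have $\max_{V_n}|e^{-h\Delta_n}f-P^Kf|\le Ch$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

We first deduce the main results from Section~\ref{sec:step}. The statements of that section are proved in Sections~\ref{ss:res}--\ref{ss:cut}.

\subsection{Convergence: Proof of Theorem~\ref{thm:conv}}

Call the labels \emph{admissible} if there are numbers $\varsigma_n\ll\sqrt h$ such that $u_n^{l+1}(x)=\pm1$ whenever $\pm e^{-h\Delta_n}u_n^l(x)>\varsigma_n$. This property is invariant under a change of sign. Algorithm~\ref{alg:full} is admissible, and so is Algorithm~\ref{alg:cut} by Lemma~\ref{lem:cut}. We work on the event on which the results of Section~\ref{sec:step} hold.

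\begin{lemma}\label{lem:ball}
In the setting of Theorem~\ref{thm:cons}, suppose that $e^{-\tau}/\sqrt h\to c_*\in[0,\infty)$. Let $\varphi=r^2-|\cdot-x_0|^2$, with $x_0\in M$ and $r$ small, and let $\lambda>0$ satisfy
\begin{equation}\label{eq:barrier}
\lambda+\kappa\cF[\varphi]+\sqrt{\pi\kappa}\,c_*|\nabla\varphi|>0\quad\text{on }\{0\le\varphi\le r^2/2\}.
\end{equation}
For admissible labels and large $n$, if $u_n^l=1$ on $\{\varphi>0\}$, then $u_n^{l+j}=1$ on $\{\varphi>\lambda jh\}$ as long as $\lambda jh\le r^2/2$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are a first step $j$ and a vertex $x_n$ with $\varphi(x_n)>\lambda jh$ and $u_n^{l+j}(x_n)=-1$. Lemma~\ref{lem:tail} forces $\varphi(x_n)-\lambda jh\to0$. We may thus assume $x_n\to x\in\{0\le\varphi\le r^2/2\}$.

Put $\varphi_n=\varphi-\varphi(x_n)+\lambda h$, and let $f_n=1$ on $\{\varphi_n>0\}$ and $f_n=-1$ elsewhere. Then $u_n^{l+j-1}\ge f_n$ and $f_n(x_n)=1$. By Theorem~\ref{thm:cons} with $\alpha=\lambda$ and by \eqref{eq:barrier},
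\[
\liminf h^{-1/2}e^{-h\Delta_n}u_n^{l+j-1}(x_n)>0 .
\]
This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By \eqref{eq:H1} we have $\tau\to\infty$ and $c_*=0$. Condition \eqref{eq:barrier} holds with a constant $\lambda$ independent of $x_0$ and of small $r$. Let $u^*(t,x)$ be the largest limit point of $u_n(t_n,x_n)$ over all $(t_n,x_n)\to(t,x)$. By symmetry it suffices to show that $u^*=-1$ on $\{u<0\}$, so we check the hypotheses of Proposition~\ref{prop:comp}. Lemma~\ref{lem:ball}, applied to $-u_n$, gives $u^*(0,\cdot)=-1$ outside $\overline\Omega$.

Let $u^*-\varphi$ have a local maximum at $(t_0,x_0)$ with $t_0>0$. We may take the maximum to be strict. If $u^*(t_0,x_0)=-1$, then $u^*$ is constant nearby and there is nothing to prove. So let $u^*(t_0,x_0)=1$.

Suppose first that $\nabla\varphi(t_0,x_0)\ne0$. In a small compact neighborhood of $(t_0,x_0)$, let $(l_nh,x_n)$ minimize $\varphi$ among the points of $h\mathbf N\times V_n$ with label $1$. Along a subsequence these points exist and converge to $(t_0,x_0)$. Put
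\[
\varphi_n=\varphi((l_n-1)h,\cdot)-\varphi(l_nh,x_n).
\]
In a fixed ball around $x_0$ we have $u_n^{l_n-1}=-1$ wherever $\varphi_n<0$. Also, $\varphi_n(x_n)/h\to-\partial_t\varphi(t_0,x_0)$. Since $e^{-h\Delta_n}u_n^{l_n-1}(x_n)\ge-\varsigma_n$, Lemma~\ref{lem:tail} and Theorem~\ref{thm:cons} give $-\partial_t\varphi+\kappa\cF[\varphi]\ge0$ at $(t_0,x_0)$.

Suppose next that $\nabla\varphi=0$, $\nabla^2\varphi=0$ and $\partial_t\varphi>0$ at $(t_0,x_0)$. For small $r$ we have $\varphi<\varphi(t_0,x_0)$, and hence $u^*=-1$, on
\[
[t_0-r^2/(4\lambda),\,t_0-r^2/(8\lambda)]\times\overline{B_r(x_0)}.
\]
By compactness, $u_n=-1$ on this set for large $n$. Lemma~\ref{lem:ball} then gives $u_n=-1$ in a fixed neighborhood of $(t_0,x_0)$, a contradiction.
\end{proof}

\subsection{Pinning and sharpness: Proofs of Theorems~\ref{thm:pin} and~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
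Let $P=e^{-h\Delta_n}$, with entries $P(x,y)$, and let $m_x=m(\{x\})$. The thresholding energy of $A\subset V_n$ is $E(A)=\langle\mathbf 1_A,(I-P)\mathbf 1_A\rangle_{L^2(m)}$. It is nonnegative and equals $E(V_n\setminus A)$. For $x\in A$,
\[
E(A\setminus\{x\})=E(A)+m_x\big(2P\mathbf 1_A(x)-1\big)-m_xP(x,x).
\]
Start from $A_0=\Omega\cap V_n$ and remove, one at a time, vertices at which $P\mathbf 1_A\le\frac12$. Each removal lowers the energy by at least $m_xP(x,x)$. The process stops at a set $A'\subset A_0$ with $P\mathbf 1_{A'}>\frac12$ on $A'$. By monotonicity, the vertices of $A'$ keep their label forever. Doing the same with the complement, we obtain
\begin{equation}\label{eq:pin}
\sum_{x\in Z_n}m_xP(x,x)\le2E(A_0).
\end{equation}

Almost surely, for large $n$, the degrees are of order one and balls of radius $r\in[\eps,1]$ have $\mu$-measure of order $r^k$; see Section~\ref{ss:res}. The spectral theorem gives
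\[
\langle v,(I-P)v\rangle\le\min\{\|v\|^2,\ h\langle v,\Delta_nv\rangle\}.
\]
If $h\le\eps^2$, this yields $E(A_0)\lesssim h/\eps\le\sqrt h$. If $h>\eps^2$, write $\mathbf 1_\Omega=\phi+(\mathbf 1_\Omega-\phi)$, where $\phi$ takes values in $[0,1]$, is $Ch^{-1/2}$-Lipschitz, and equals $\mathbf 1_\Omega$ at distance more than $\sqrt h$ from $\partial\Omega$. Using the second bound for $\phi$ and the first for the remainder, we again get $E(A_0)\lesssim\sqrt h$.

It remains to bound $P(x,x)$ from below. Since $P=e^{-\tau}e^{\tau Q}$, we have $P(x,x)\ge e^{-\tau}$. This finishes the proof when $\tau$ is bounded by a constant. For larger $\tau$, let $P'=e^{-h\Delta_n/2}$. By Lemma~\ref{lem:tail}, $P'\mathbf 1_B(x)\ge\frac12$ for $B=B_{C\sqrt h}(x)$. Reversibility and Cauchy--Schwarz give
\[
P(x,x)=\sum_yP'(x,y)^2\frac{m_x}{m_y}\ge\frac{m_x}{4m(B)}\gtrsim\frac1{nh^{k/2}}.
\]
Insert these bounds in \eqref{eq:pin}.
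\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The bandwidth assumption implies \eqref{eq:A}. We claim that $e^{-\tau}\lesssim\sqrt h$ implies \eqref{eq:H2}. Indeed, it gives $\tau\gtrsim\log(1/\eps)$, and \eqref{eq:H2} follows in every dimension from $n\eps^{k+2}\tau^{3/2}\gg\log n$. If $\eps\le n^{-1/(k+3)}$, this holds because $\tau\gtrsim\log n$. Otherwise it holds because $n\eps^{k+2}\ge n^{1/(k+3)}$. The first assertion now follows from Theorem~\ref{thm:conv}.

If \eqref{eq:H1} fails, pass to a subsequence with $e^{-\tau}/\sqrt h\to c_*\in(0,\infty]$. Let $x_0$ be a maximum point of $\rho$, let $\Omega=B_r(x_0)$, and let $\varphi=r^2-|\cdot-x_0|^2$. On $B_{2r}(x_0)\setminus\{x_0\}$ we have $\cF[\varphi]=-2(k-1)+O(r^2)$. Put
\[
\lambda'=2(k-1)\kappa-r^{3/2},\qquad\lambda=2(k-1)\kappa-2r^{3/2}.
\]
For small $r$, the function $\varphi-\lambda't$ is a classical supersolution of \eqref{eq:level} on that set. Comparison, using slightly larger initial balls, gives $\{u(t,\cdot)\ge0\}\subset\{\varphi\ge\lambda't\}$ at $t=r^2/(4\lambda')$. Convergence would therefore force the label $-1$ at time $t$ on every compact subset of the annulus $\{\lambda t<\varphi<\lambda't\}\subset\Omega$.

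If $c_*=\infty$, this contradicts Theorem~\ref{thm:pin}. If $c_*<\infty$, the claim above makes Lemma~\ref{lem:ball} available along the subsequence. Since $|\nabla\varphi|\gtrsim r$ on $\{0\le\varphi\le r^2/2\}$, condition \eqref{eq:barrier} holds for small $r$. The annulus then still has label $1$ at time $t$.
\end{proof}

\subsection{Resolvent estimates: Proof of Lemma~\ref{lem:tail}}\label{ss:res}

Put $\delta=(\log n/N)^{1/(k+3)}$, which tends to zero. Partition $M$ into Borel cells of diameter at most $\delta\eps$ and volume at least $c(\delta\eps)^k$. Let $\mathcal D$ be the class of $A$-Lipschitz probability densities with values in $[A^{-1},A]$. The constant $A$ is fixed so that $\mathcal D$ contains $\rho$ and the densities $\rho_s$ of Section~\ref{ss:mean}.

A \emph{configuration} is a measure $\mu=\frac1n\sum_{y\in Y}\delta_y$ with $Y\subset M$ finite. It is \emph{regular}, with density $\varrho\in\mathcal D$, if
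\[
\Big|\mu(Z)-\int_Z\varrho\Big|\le\delta\int_Z\varrho\quad\text{for every cell }Z.
\]
Since $N\delta^{k+2}\gg\log n$, Chernoff's bound shows that a sample of size $n$ from $\varrho\in\mathcal D$ is regular with overwhelming probability. With overwhelming probability it also remains so after adding or deleting any bounded number of points. For a regular configuration, $\deg=C_1\varrho+o(1)$ uniformly, and $\mu(B_r(y))$ is of order $r^k$ for $\eps\lesssim r\le1$.

In this subsection all configurations are regular and all estimates are deterministic. We use \eqref{eq:defs} at every point of $M$, so functions are defined on all of $M$. They may be complex. Put $L=\eps^{-2}(Q-I)$ and $\D v=v(y')-v(y)$, and define
\[
\cE(v,\phi)=\frac1{2\eps^2}\iint w\,\D v\,\D\phi\,d\mu\,d\mu=-\int\phi\,Lv\,dm .
\]
We write $\cE(v;S)$ for $\cE(v,\bar v)$ with the $y$-integral restricted to $S$, and $\|v\|_{y,r}$ for the root mean square of $v$ on $B_r(y)$ with respect to $\mu$.

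Fix a length $\ell\in[C\eps,1]$, with $C$ large, and $z\in\mathbf C$ with $|\arg z|\le3\pi/4$ and $|z|\ell^2\ge1$. \emph{The notation $a\preceq b$ means $a\le C(|z|\ell^2)^Cb$.} Put $R_z=(z-L)^{-1}$ and
\begin{gather*}
\cE_z(v,\phi)=\cE(v,\phi)+z\int v\phi\,dm,\qquad\|v\|_{H(S)}^2=\cE(v;S)+\ell^{-2}\int_S|v|^2dm,\\
|v|_y=\eps^{-1}\osc_{B_{b\eps}(y)}v+\ell^{-1}\sup_{B_{b\eps}(y)}|v|,\qquad
\gamma(r)=\begin{cases}r^{2-k}&k\ge3,\\ \log(2+\ell/r)&k=2.\end{cases}
\end{gather*}
Here $H=H(M)$, and $b\ge4$ is a constant fixed in Section~\ref{ss:mean}. The equation $(z-L)v=f$ reads
\begin{equation}\label{eq:onejump}
(1+\eps^2z)v=Qv+\eps^2f,\qquad\text{where }|1+\eps^2z|\ge c .
\end{equation}
Together with Lemma~\ref{lem:basic}(a) in the Appendix, this gives
\begin{equation}\label{eq:pt}
|v|_y\lesssim\eps^{-k/2}\|v\|_{H(B_{C\eps}(y))}+\eps\sup_{B_{b\eps}(y)}|f| .
\end{equation}

\begin{lemma}\label{lem:holder}
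Let $(z-L)v=f$ on $B_r(y)$ with $4b\eps\le r\le\ell$. Put $J=\|v\|_{y,r}+r^2\sup_{B_r(y)}|f|$. For $y',y''\in B_{r/2}(y)$,
\[
|v(y')|\preceq J,\qquad|v(y')-v(y'')|\preceq\Big(\frac{|y'-y''|+\eps}r\Big)^{3/4}J .
\]
\end{lemma}

\begin{proof}
Choose $\theta$ in Lemma~\ref{lem:flat} so small that $C\theta\le\theta^{3/4}$. Center the balls at $y'$, and start at the radius $r_0=\min\{r/2,s_\theta,|z|^{-1/2}\}$. This costs only a factor allowed by $\preceq$. If $r_0\lesssim\eps$, the claim follows directly from \eqref{eq:onejump}.

Otherwise put $r_j=\theta^jr_0$, $M_j=\|v\|_{y',r_j}$ and $o_j=\inf_c\|v-c\|_{y',r_j}$. As long as $r_j\ge\eps/s_\theta$, Lemma~\ref{lem:flat} gives
\[
o_{j+1}\le\theta^{3/4}o_j+Cr_j^2\big(|z|M_j+\sup|f|\big),\qquad M_{j+1}\le M_j+Co_j .
\]
Since $\sum_jr_j^2|z|\lesssim1$, the discrete Gronwall inequality gives $M_j\preceq J$, and then $o_j\preceq\theta^{3j/4}J$. At the last scale, \eqref{eq:onejump} bounds $v(y')$, and $v=Qv-\eps^2(zv-f)$ compares it with the last average. Summing the differences of consecutive averages proves the lemma.
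\end{proof}

Fix $x\in M$. The Green function is $G=R_zq$, where $q=w(x,\cdot)/(\deg(x)\deg(\cdot))$. By symmetry,
\begin{equation}\label{eq:green}
\cE_z(G,\phi)=Q\phi(x),\qquad QR_zf(x)=\int Gf\,dm .
\end{equation}
Put $r_y=|y-x|+\eps$, $A_r=\{y:r\le r_y<2r\}$ and $W(y)=1+|y-x|/\ell$. For $|f|\le W$ and $v=R_zf$, define
\[
g(y)=|G|_y+\eps^{-k/2}\gamma(\eps)^{1/2}\mathbf 1_{|y-x|\le3b\eps},\qquad U(y)=|v|_y+\ell W(y).
\]
Note that $\ell|Lv|\preceq U(y)$ on $B_{b\eps}(y)$.

\begin{lemma}\label{lem:green}
With $L^2$ norms taken with respect to $\Vol$, and for $r\ge\eps$,
\begin{gather}
|G(y)|\preceq\gamma(r_y)e^{-cr_y/\ell},\label{eq:G1}\\
\|gW\|_{L^2}^2+\eps^k\sup(gW)^2\preceq\gamma(\eps),\label{eq:G2}\\
|v|\preceq\ell^2W,\qquad U\preceq\ell(\ell/\eps)^{1/4}W,\label{eq:G3}\\
\|g\|_{L^2(A_r)}\preceq r^{\frac k2-1}\gamma(r)e^{-cr/\ell},\qquad\|U\|_{L^2(B_r(x))}\preceq r^{\frac k2}\ell\big((\ell/r)^{1/4}+r/\ell\big).\label{eq:G4}
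\end{gather}
\end{lemma}

\begin{proof}
Let $\omega=e^{c|\cdot-x|/\ell}$. By Lemma~\ref{lem:basic}(b),(d) and \eqref{eq:green},
\[
\|\omega G\|_H^2\lesssim|Q(\omega^2\bar G)(x)|\lesssim\gamma(\eps)^{1/2}\|\omega G\|_H .
\]
With \eqref{eq:pt}, this proves \eqref{eq:G2}. With \eqref{eq:onejump} and Lemma~\ref{lem:basic}(b), it proves \eqref{eq:G1} for $r_y\lesssim\eps$.

For the other points $y$, let $r=\min\{|y-x|/4,\ell\}$. Take $\phi$ supported in $B_r(y)$ with $\|\phi\|_{y,r}\le1$. The same argument, with the weight centered at $y$, gives $\|\omega R_z\phi\|_H\lesssim r^k\gamma(r)^{1/2}$. The function $R_z\phi$ solves the homogeneous equation in $B_r(x)$. Hence, by Lemmas~\ref{lem:holder} and~\ref{lem:basic}(b),
\[
\Big|\int G\phi\,dm\Big|=|QR_z\phi(x)|\preceq\|R_z\phi\|_{x,r}\lesssim r^k\gamma(r)e^{-c|x-y|/\ell}.
\]
By duality, $\|G\|_{y,r}\preceq\gamma(r)e^{-c|x-y|/\ell}$. Lemma~\ref{lem:holder} now gives \eqref{eq:G1}.

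Applying \eqref{eq:G1} with an arbitrary pole and using \eqref{eq:onejump}, we get $|v|\preceq\ell^2W$. Lemma~\ref{lem:holder} then gives $\osc_{B_s(y)}v\preceq\ell^2(s/\ell)^{3/4}W(y)$ for $\eps\le s\le\ell$, which proves \eqref{eq:G3}. For \eqref{eq:G4}, apply Lemma~\ref{lem:basic}(c) to $G$, and to $v$ minus a constant, on balls of radius $c\min\{r,\ell\}$, and use \eqref{eq:pt}. When $r\lesssim\eps$, use \eqref{eq:G2} and \eqref{eq:G3} instead.
\end{proof}

The lemma holds for every fixed $b$. We may therefore replace $g$ and $U$ by their suprema over balls of radius $C\eps$, and hence replace $\Vol$ by $\mu$. By Cauchy--Schwarz, \eqref{eq:G4} gives
\begin{equation}\label{eq:gU}
\int_{A_r}gU\,d\mu\preceq\ell^2(r/\ell)^{1/2}e^{-cr/\ell},\qquad\int r_y^j\,gU\,d\mu\preceq\ell^{2+j}\quad(j=0,1,2).
\end{equation}

To return to the heat operator, let $\mathcal C$ be the upward contour formed by the rays $\{|\zeta|\ge1,\ \arg\zeta=\pm3\pi/4\}$ and the arc $\{|\zeta|=1,\ |\arg\zeta|\le3\pi/4\}$. Cauchy's formula and \eqref{eq:onejump} give
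\begin{equation}\label{eq:contour}
e^{hL}f(x)-e^{-\tau}f(x)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^\zeta}{1+\zeta/\tau}\,\frac{QR_{\zeta/h}f(x)}h\,d\zeta .
\end{equation}
We use this with $\ell=\sqrt h$. The factor $e^\zeta$ absorbs the powers of $|\zeta|$ hidden in $\preceq$. In particular, \eqref{eq:G1} and \eqref{eq:contour}, with $t$ in place of $h$, prove Lemma~\ref{lem:tail}.

We next identify blow-up limits. Let $\pi_x(y)$ be the orthogonal projection of $y-x$ onto $T_xM$, and let $\Delta_{\R^k}=-\sum_i\partial_i^2$. Let $G_\zeta$ be the decaying fundamental solution of $\zeta+\kappa\Delta_{\R^k}$. For a unit vector $p\in T_xM$, put
\[
s_{x,p}(y)=\sign(p\cdot(y-x)).
\]

\begin{lemma}\label{lem:blow}
Consider a sequence with $\eps\ll\ell\ll1$ and $z=\zeta/\ell^2$, where $\zeta$ is fixed. Suppose that $x$ and $p$ converge and that $\varrho(x)\to\varrho_*$. In the coordinates $a=\pi_x(y)/\ell$,
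\[
C_1\varrho_*^2\ell^{k-2}G\to G_\zeta,\qquad\ell^{-2}R_zs_{x,p}\to v_\zeta:=G_\zeta*\sign(p\cdot a).
\]
The convergence is locally uniform on $\R^k\setminus\{0\}$ and on $\R^k$, respectively.
\end{lemma}

\begin{proof}
Let $f$ be $s_{x,p}$ or a smooth compactly supported function of $a$. By Lemmas~\ref{lem:holder} and~\ref{lem:green}, a subsequence of $\ell^{-2}R_zf$ converges locally uniformly to a bounded function. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:compact}, the limit solves $(\zeta+\kappa\Delta_{\R^k})v=f$, so it is $G_\zeta*f$. Likewise, $\ell^{k-2}G$ has locally uniform limit points away from the origin. They are identified by the second formula in \eqref{eq:green}.
\end{proof}

Finally, we compute the effect of inserting one point. Let $\mu$ and $\mu'=\mu+\frac1n\delta_y$ be regular, and mark the objects belonging to $\mu'$ with a prime. For $v=R_zf$ or $v=R'_zf$, put $S=zv-f$ and
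\[
I_y(\phi,v)=\int w(y,y')\Big[\frac{\D\phi\,\D v}{\eps^2}+\phi(y)S(y)+\phi(y')S(y')\Big]d\mu(y').
\]

\begin{lemma}\label{lem:insert}
Let $v=R_zf$ and $v'=R_z'f$, with $f$ bounded. Then
\begin{equation}\label{eq:ins1}
\sup_{y''\in M}|v'-v|_{y''}\preceq N^{-1}\Big(\min\{|v|_y,|v'|_y\}+\ell\sup_{B_{b\eps}(y)}|f|\Big).
\end{equation}
Moreover, $|G'|_y\preceq g(y)$, and
\begin{equation}\label{eq:ins2}
Q'v'(x)-Qv(x)=-\frac1nI_y(G',v)+\frac{w(x,y)}{n\deg'(x)}\big(v(y)-Qv(x)\big).
\end{equation}
If $|f|\le W$, it follows that $|Q'v'(x)-Qv(x)|\preceq g(y)U(y)/n$.
\end{lemma}

\begin{proof}
The definitions give $(z-L')(v'-v)=(L'-L)v$ and
\[
\deg'(y')\,(Q'-Q)v(y')=\tfrac1nw(y,y')\big(v(y)-Qv(y')\big).
\]
Substitute $Qv=v+\eps^2S$ and use $\int w\,\D v\,d\mu(y')=\eps^2\deg(y)S(y)$. Since $w(y,y)=0$, this yields
\[
\cE'_z(v'-v,\phi)=-\tfrac1nI_y(\phi,v).
\]
Taking $\phi=G'$ proves \eqref{eq:ins2}.

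Let $\beta=|v|_y+\ell\sup_{B_{b\eps}(y)}|f|$, and let $\beta'$ be the left side of \eqref{eq:ins1}. We have $|I_y(\phi,v)|\preceq|\phi|_y\beta$. Testing with the conjugate of $v'-v$ gives $\|v'-v\|_{H'}^2\preceq\beta\beta'/n$. Also, $|(L'-L)v|\lesssim\beta/(N\eps)$. So \eqref{eq:pt} gives $\beta'\preceq(\beta\beta'/N)^{1/2}+\beta/N$, that is, $\beta'\preceq\beta/N$. The same calculation gives $\cE_z(v'-v,\phi)=-\frac1nI_y(\phi,v')$, and hence the bound with $|v'|_y$.

If $|y-x|>3b\eps$, then $q'=q$ and $q$ vanishes on $B_{b\eps}(y)$, so \eqref{eq:ins1} gives $|G'|_y\preceq|G|_y$. Otherwise, $|G'|_y\preceq g(y)$ by \eqref{eq:G2}. The last assertion follows, because $\eps^{1-k}\lesssim\eps^{-k/2}\gamma(\eps)^{1/2}$.
\end{proof}

\subsection{The mean for a flat interface}\label{ss:mean}

Put $F(\mu;f)=QR_zf(x)$ if $\mu$ is regular, and $F(\mu;f)=0$ otherwise. For $|f|\le W$ we have $|F|\preceq\ell^2$. Since $\ell\ge n^{-1/2}$, events whose complements have overwhelming probability are negligible in all expectations below.

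\begin{lemma}\label{lem:mean}
Let $\mu$ consist of $x$ and of independent points $Y_2,\dots,Y_{n'}$ with law $\nu$, where $n'\in\{n-1,n\}$. Let $p\in T_xM$ be a unit vector, and let $f$ be $s_{x,p}$ or $p\cdot(\cdot-x)/\ell$. Then $|\E F(\mu;f)|\preceq\ell^3$.

If $\eps\ll\ell\ll1$ and $z=\zeta/\ell^2$ with $\zeta$ fixed, then, uniformly in $x$ and $p$,
\begin{equation}\label{eq:mean}
\ell^{-3}\,\E F(\mu;s_{x,p})=\tfrac12\sqrt\kappa\,\zeta^{-3/2}\,p\cdot\nabla\log\xi(x)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For a small constant $r_1$, the map $\pi_x$ is a chart from a neighborhood of $x$ onto the ball of radius $3r_1$ in $T_xM$. Choose a positive probability density $\rho_0$, smooth uniformly in $x$, such that $\rho_0\Vol$ equals $\rho(x)$ times Lebesgue measure in this chart. Then $\rho_0(x)=\rho(x)$ and $\nabla\rho_0(x)=0$. Put $\rho_s=(1-s)\rho_0+s\rho$, and let $\E_s$ denote expectation when the $Y_j$ have density $\rho_s$.

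\medskip
\emph{Step 1. We show that $|\E_0F(\mu;f)|\preceq\ell^4$.}
Define $\sigma:M\to M$ in the chart by rotating each point $a$ in a fixed plane containing $p$. The angle is a smooth function of $|a|$, equal to $\pi$ for $|a|\le r_1$ and to $0$ for $|a|\ge2r_1$. Outside the chart, $\sigma$ is the identity. This diffeomorphism fixes $x$ and preserves $\rho_0\Vol$, and $f\circ\sigma=-f$ near $x$. We fix $b\ge4$ larger than twice the Lipschitz constants of $\sigma$ and $\sigma^{-1}$; these are bounded in terms of $M$.

The configurations $\mu$ and $\sigma\mu$ have the same law. By \eqref{eq:G1}, $|F(\mu;f+f\circ\sigma)|\preceq\ell^4$. It therefore suffices to prove
\begin{equation}\label{eq:rot}
\E_0\big|F(\sigma\mu;f)-F(\mu;f\circ\sigma)\big|\preceq\ell^4 .
\end{equation}
Let $w^\sigma(y,y')=w(\sigma y,\sigma y')$. For $|y-y'|\le b\eps$ we have $|\sigma y-\sigma y'|=|y-y'|(1+O(r_y^2))$. The monotonicity of $\eta$ thus gives
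\begin{equation}\label{eq:dw}
\int|w-w^\sigma|(y,y')\,d\Vol(y')\lesssim r_y^2 .
\end{equation}
Let $\hat v$ be the function $R_zf$ of the configuration $\sigma\mu$, composed with $\sigma$. Let $\hat U$ be the corresponding majorant $U$, also composed with $\sigma$. Then $\hat v$ solves the resolvent equation on $\mu$ with weights $w^\sigma$ and right side $f\circ\sigma$. Test this equation with $G$ and subtract it from \eqref{eq:green} with $\phi=\hat v$. We obtain
\[
Q\hat v(x)-F(\mu;f\circ\sigma)=\iint(w-w^\sigma)\Big[\frac{\D G\,\D\hat v}{2\eps^2}+G(y)\,(z\hat v-f\circ\sigma)(y)\Big]d\mu\,d\mu .
\]
The bracket is $\preceq|G|_{y_*}\hat U(y_*)$, where $y_*$ is either of the two points $y,y'$.

Every pair of distinct points contains some $Y_j$. Choose $y_*=Y_j$ and call the other point $y$. By Lemma~\ref{lem:insert}, we have $|G|_{Y_j}\hat U(Y_j)\preceq g^{(j)}(Y_j)\hat U^{(j)}(Y_j)$, where the superscript refers to the configuration without $Y_j$. Replace these two functions by their suprema over $B_{b\eps}(y)$, which do not depend on $Y_j$. We can then integrate over $Y_j$ using \eqref{eq:dw}. What remains is an integral of $r_y^2g^{(j)}\hat U^{(j)}$, with local suprema. It is $\preceq\ell^4$ by \eqref{eq:G4} and Cauchy--Schwarz, exactly as in \eqref{eq:gU}.

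Finally,
\[
|F(\sigma\mu;f)-Q\hat v(x)|\lesssim\eps\hat U(x)\int|w-w^\sigma|(x,\cdot)\,d\mu .
\]
By \eqref{eq:G3} and \eqref{eq:dw}, its expectation is $\preceq\eps^3\ell(\ell/\eps)^{1/4}\le\ell^4$. This proves \eqref{eq:rot}.

\medskip
\emph{Step 2. We differentiate in the density.}
Put $\psi=(\rho-\rho_0)/\rho_s$. This function is uniformly smooth, with $\psi(x)=0$ and $\nabla\psi(x)=\nabla\log\rho(x)$. Let $F^{(j)}$ be the value of $F$ without $Y_j$. Since $\E_s\psi(Y_j)=0$,
\[
\frac d{ds}\E_sF=\E_s\sum_j\psi(Y_j)\big(F-F^{(j)}\big).
\]
Apply \eqref{eq:ins2} to each term, and use \eqref{eq:ins1} to replace $v^{(j)}$ by $v=R_zf$. By \eqref{eq:gU}, this replacement costs $\preceq\ell^3/N$ in total. By \eqref{eq:G3}, the last term in \eqref{eq:ins2} contributes $\preceq\eps\ell^2$. Up to these errors the sum is $-\int\psi(y)I_y(G,v)\,d\mu(y)$.

Symmetrize in $y$ and $y'$, and use the discrete product rule together with $\cE(v,\psi G)=-\int\psi G\,Lv\,dm$. This gives the exact identity
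\begin{equation}\label{eq:ibp}
-\int\psi\,I_y(G,v)\,d\mu=\iint w\,G(y)\,\D\psi\Big[\frac{\D v}{\eps^2}-Lv(y)\Big]d\mu\,d\mu .
\end{equation}
Since $|G|\le\ell g$, estimate \eqref{eq:gU} shows that the term with $Lv$ is $\preceq\eps\ell^2$ and that the other term is $\preceq\ell^3$. Integrating in $s$ and using Step 1 proves $|\E F|\preceq\ell^3$.

For \eqref{eq:mean}, all the errors above are $o(\ell^3)$. By \eqref{eq:gU}, the part of \eqref{eq:ibp} outside $t\ell\le r_y\le\ell/t$ is $O(t^{1/2}\ell^3)$ for small $t$. On the remaining region we use Lemmas~\ref{lem:blow} and~\ref{lem:compact}. Consider any sequence of configurations that are regular with densities $\rho_s$, with $x$ and $p$ converging. As $\rho_s(x)=\rho(x)$, the expression \eqref{eq:ibp} divided by $\ell^3$ tends to
\[
\frac{C_2}{C_1}\int G_\zeta\,\nabla\log\rho(x)\cdot\nabla v_\zeta\,da=\kappa\,p\cdot\nabla\log\xi(x)\int G_\zeta\,\partial_pv_\zeta\,da .
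\]
The last integral is $2(\zeta-\kappa\partial^2)^{-2}\delta_0$, evaluated at $0\in\R$. It equals $\zeta^{-3/2}/(2\sqrt\kappa)$. Since the sequence was arbitrary, the convergence is uniform, and \eqref{eq:mean} follows.
\end{proof}

\subsection{Fluctuations and a Lipschitz estimate}

Let $\mu$ consist of independent points $Y_1,\dots,Y_{n'}$ with law $\nu$, where $n'\in\{n-1,n\}$. Take $x=Y_1$, and let $f$ depend only on $Y_1$, with $|f|\le W$. Suppose that, with overwhelming probability, each configuration obtained by deleting one point $Y_j$, $j\ge2$, satisfies $U\preceq\Lambda\ell W$. Here $\Lambda\ge1$ is deterministic.

By Lemma~\ref{lem:insert} and \eqref{eq:G2}, we can apply Lemma~\ref{lem:conc} to the real and imaginary parts of $F$. Up to factors allowed by $\preceq$, its parameters are $s^2=\Lambda^2\ell^2\gamma(\eps)/n$ and $t=s/\sqrt N$. Since $\log n\le N$, for every $a$ we have, with probability $1-O(n^{-a})$,
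\begin{equation}\label{eq:fluct}
\big|F-\E[F\mid Y_1]\big|\preceq C_a\Lambda\ell\sqrt{\gamma(\eps)\log n/n}.
\end{equation}
If the bound on $U$ holds for all $z$ at once, Minkowski's inequality gives the same estimate for the integral of $F$ against the weight in \eqref{eq:contour}.

By \eqref{eq:G3} we can always take $\Lambda=(\ell/\eps)^{1/4}$. We use this weaker estimate to show that $\Lambda=1$ is allowed.

\begin{lemma}\label{lem:lip}
With overwhelming probability, $U\preceq\ell W$ for all $x$, $\ell$, $z$ and $|f|\le W$.
\end{lemma}

\begin{proof}
Let $\iota:M\to\R^d$ be the inclusion. For dyadic $r\in[C\eps,1]$, put $\Phi_r=r^{-2}R_{r^{-2}}\iota$, so that $r^2L\Phi_r=\Phi_r-\iota$. We claim that, with overwhelming probability, at all vertices and for all such $r$,
\begin{equation}\label{eq:corr}
|\Phi_r-\iota|\lesssim r\,\omega(r),\qquad\omega(r):=r+(\eps/r)^{1/2}.
\end{equation}
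Let $x$ be a vertex and take $\ell=r$. For a unit normal vector $p$ we have $|p\cdot(y-x)|\lesssim|y-x|^2$, so \eqref{eq:G1} gives $|p\cdot(\Phi_r(x)-x)|\lesssim r^2$. For a unit tangent vector $p$, equation \eqref{eq:onejump} gives $|p\cdot(\Phi_r(x)-x)|\le|F|/r$ with $f=p\cdot(\cdot-x)/r$. Lemma~\ref{lem:mean} and \eqref{eq:fluct}, with $\Lambda=(r/\eps)^{1/4}$, yield
\[
|F|\lesssim r^3+C_a\sqrt{\log n/N}\;r\eps\,(r/\eps)^{1/4}\log^{1/2}(2+r/\eps).
\]
For large $n$ we have $C_a\sqrt{\log n/N}\le1$. A union bound over vertices, scales and the vectors of a tangent frame proves \eqref{eq:corr}.

The rest is deterministic. Fix $y\in M$. Choose a dyadic $\theta$ in Lemma~\ref{lem:flat} with $C\theta\le\frac12$, and a dyadic $r_0\le\min\{\ell,s_\theta\}$ comparable to $\ell$. Put $r_j=\theta^jr_0$ and $\Gamma=\sup_{B_\ell(y)}|Lv|$. Let $c_j\in\mathbf C$ and $p_j\in T_yM\otimes\mathbf C$ minimize
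\[
E_j=r_j^{-1}\|v-c_j-p_j\cdot(\iota-y)\|_{y,r_j}.
\]
Apply Lemma~\ref{lem:flat} to $v-c_j-p_j\cdot(\Phi_{r_j}-y)$. By \eqref{eq:corr}, as long as $r_j\ge C\eps$,
\[
E_{j+1}\le\tfrac12E_j+C\big(\omega(r_j)|p_j|+r_j\Gamma\big),\qquad|p_{j+1}-p_j|\lesssim E_j+E_{j+1}.
\]
Since $\sum_j\omega(r_j)\lesssim1$, the discrete Gronwall inequality gives
\[
E_j+|p_j|\lesssim\ell^{-1}\|v\|_{y,\ell}+\ell\Gamma\preceq\ell W(y).
\]
Stop at a radius comparable to $\eps$ and larger than $(b+1)\eps$. The identity $v=Qv-\eps^2Lv$ then gives $\osc_{B_{b\eps}(y)}v\preceq\eps\ell W(y)$. With \eqref{eq:G3}, this proves the lemma.
\end{proof}

\subsection{Consistency: Proof of Theorem~\ref{thm:cons}}

Take $\ell=\sqrt h$. Condition \eqref{eq:H2} says that $\gamma(\eps)\log n/n\ll h^2$. Since also $\log n/n\le\eps^k$, it implies
\begin{equation}\label{eq:thin}
\log n/n\ll h\eps^{k-1}.
\end{equation}

\emph{Step 1. Flat interfaces.}
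For each $x\in M$, choose measurably an $h$-net of the unit sphere of $T_xM$ with $O(h^{1-k})$ points. Lemma~\ref{lem:lip}, applied with $n-1$ points, allows $\Lambda=1$ in \eqref{eq:fluct}. For $f=s_{x,p}$, the fluctuations of the right side of \eqref{eq:contour} are therefore at most
\[
Ch^{-1/2}\sqrt{\gamma(\eps)\log n/n}=o(\sqrt h).
\]
Its mean is given by Lemma~\ref{lem:mean} and dominated convergence, since $\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{-3/2}d\zeta=2/\sqrt\pi$. A union bound and the Borel--Cantelli lemma show that almost surely
\begin{equation}\label{eq:flatstep}
(e^{-h\Delta_n}-e^{-\tau})s_{x,p}(x)=\sqrt{\kappa h/\pi}\;p\cdot\nabla\log\xi(x)+o(\sqrt h),
\end{equation}
uniformly over all vertices $x$ and all $p$ in the net at $x$. We also work on the event on which, for large $n$, the configuration is regular with density $\rho$ and Lemma~\ref{lem:vc} holds. The remaining argument is deterministic.

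\medskip
\emph{Step 2. Curved interfaces.}
Normalize $|\nabla\varphi_n(x_n)|=1$. Choose a net point $p_n$ within $h$ of $\nabla\varphi_n(x_n)$, so that $p_n\to p=\nabla\varphi(x)$. The difference $\tilde f=f_n-s_{x_n,p_n}$ vanishes outside
\[
S=\{y:|p_n\cdot(y-x_n)|\le C(h+|y-x_n|^2)\}.
\]
We have $\nu(S\cap B_r(x_n))\lesssim r^{k-1}(h+r^2)$. For $r\ge\eps$, Lemma~\ref{lem:vc} and \eqref{eq:thin} give the same bound for $\mu$. With the pole of $G$ at $x_n$, estimate \eqref{eq:G1} gives
\begin{equation}\label{eq:slab}
\int_{A_r}|G\tilde f|\,dm\preceq\ell^3(r/\ell)^{1/2}e^{-cr/\ell}.
\end{equation}
In the coordinates $a=\pi_{x_n}(y)/\ell$ we have, locally uniformly,
\[
\varphi_n/\ell=p_n\cdot a+\ell\,\mathfrak q(a)+o(\ell),\qquad\mathfrak q(a):=\alpha+\tfrac12\nabla^2\varphi(x)(a,a).
\]
On bounded sets and for large $n$, the set $\{f_n=1\}$ thus lies between the quadric sets $\{p_n\cdot a+\ell(\mathfrak q\pm t)>0\}$, for any fixed $t>0$. Intersect the regions between these quadrics and the hyperplane $\{p_n\cdot a=0\}$ with coordinate cubes. By Lemma~\ref{lem:vc} and \eqref{eq:thin}, their $\mu$- and $\nu$-measures differ by $o(\ell^{k+1})$. Letting $t\to0$, we obtain the local weak convergence of measures
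\[
\ell^{-k-1}\tilde f\,m\rightharpoonup2C_1\rho(x)^2\,\mathfrak q\,\mathcal H^{k-1}|_{p^\perp}.
\]
Together with Lemma~\ref{lem:blow} and \eqref{eq:slab}, this gives
\[
\ell^{-3}\,QR_{\zeta/h}\tilde f(x_n)\to2\int_{p^\perp}G_\zeta\,\mathfrak q\,d\mathcal H^{k-1}.
\]
By \eqref{eq:slab} we can pass to the limit in \eqref{eq:contour}. The contour integral turns $G_\zeta$ into the Gaussian $(4\pi\kappa)^{-k/2}e^{-|a|^2/(4\kappa)}$. Hence
\[
h^{-1/2}(e^{-h\Delta_n}-e^{-\tau})\tilde f(x_n)\to\frac{\alpha+\kappa\operatorname{tr}_{p^\perp}\nabla^2\varphi(x)}{\sqrt{\pi\kappa}}.
\]
Adding \eqref{eq:flatstep} proves the theorem.\qed

\subsection{The frequency cut-off: Proof of Lemma~\ref{lem:cut}}\label{ss:cut}

Let $\mu$ be regular. We first show that
\begin{equation}\label{eq:weyl}
\Sigma(\lambda):=\max_{x\in V_n}\sum_{\lambda_j\le\lambda}e_j(x)^2\lesssim\lambda^{k/2}\qquad\text{for }1\le\lambda\le\tfrac12\eps^{-2}.
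\end{equation}
Let $v$ be a unit vector in the span of the eigenvectors with $\lambda_j\le\lambda$. Then $|(\lambda-L)v|\le2\lambda\Sigma(\lambda)^{1/2}$ on $V_n$. Apply Lemma~\ref{lem:holder} with $z=\lambda$, $\ell=\lambda^{-1/2}$ and $r=t\ell$, extending the right side by zero outside $V_n$. This gives
\[
\Sigma(\lambda)^{1/2}\le C(t\ell)^{-k/2}+Ct^2\Sigma(\lambda)^{1/2}.
\]
A small fixed $t$ proves \eqref{eq:weyl} for $\lambda\le c\eps^{-2}$. For larger $\lambda$, use $Qe_j=(1-\eps^2\lambda_j)e_j$ and Bessel's inequality
\begin{equation}\label{eq:bessel}
\sum_j|Qe_j(x)|^2\lesssim\eps^{-k}.
\end{equation}

For large $C_0$, either alternative in \eqref{eq:H3} makes $\tau$ at least a large multiple of $\log(1/h)$. Integrating \eqref{eq:weyl} gives $\#\{j:\lambda_j\le\lambda\}\lesssim\lambda^{k/2}$. Hence $h\lambda_{K+1}\ge(k+4)\log(1/h)$, unless $K=n$, when there is nothing to prove. By Cauchy--Schwarz and \eqref{eq:weyl}, the modes with $j>K$ and $\lambda_j\le\frac12\eps^{-2}$ contribute at most
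\[
Ce^{-h\lambda_{K+1}/2}h^{-k/4}\lesssim h .
\]

It remains to treat the omitted modes with $\lambda_j>\frac12\eps^{-2}$. They contribute at most $C\sqrt n\,e^{-\tau/2}$, which suffices if $h\ge C_0\eps^2\log n$.

If instead $K\le\eps^{-k}/C_0$, take $K$ well separated bump functions whose width is a large multiple of $\eps$. The min-max principle gives $\lambda_K\le\frac12\eps^{-2}$, so all modes with $\lambda_j>\frac12\eps^{-2}$ are omitted. For these modes,
\[
e^{-h\lambda_j}=e^{-\tau}+\beta_j(1-\eps^2\lambda_j),\qquad|\beta_j|\le\tau e^{-\tau/2}.
\]
The first term gives $e^{-\tau}$ times the difference between $f$ and its projection onto the lower modes, which we bound by \eqref{eq:weyl}. The second is bounded by \eqref{eq:bessel}. The total is at most $C\tau e^{-\tau/2}\eps^{-k/2}=C\tau^{1+k/4}e^{-\tau/2}h^{-k/4}\lesssim h$.\qed

\section{Appendix}

\subsection{Results on regular configurations}

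We use the notation of Section~\ref{ss:res}; the proofs here rely only on its definitions. Let $\mu$ be regular with density $\varrho$. Dividing each cell among its points gives a map $T:M\to\operatorname{supp}\mu$ with $|Ty-y|\le\delta\eps$. It pushes a density $\varrho(1+O(\delta))$ forward to $\mu$. Since $\eta$ is monotone and $N\to\infty$,
\begin{equation}\label{eq:T}
\sup_y\int|w(Ty,Ty')-w(y,y')|\,d\Vol(y')=o(1).
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold for every $y\in M$.
\begin{enumerate}[(a)]
\item For fixed $t\ge1$, $\inf_c\|v-c\|_{y,t\eps}^2\le C_t\eps^{2-k}\cE(v;B_{C_t\eps}(y))$.
\item For $\eps\le r\le\ell$, $\|v\|_{y,r}^2\lesssim\gamma(r)\|v\|_H^2$.
\item For $8\eps\le r\le1$, $\cE(v;B_{r/2}(y))\lesssim r^{k-2}\big(\|v\|_{y,r}^2+r^4\|Lv\|_{y,r}^2\big)$.
\item For $\omega=e^{c|\cdot-y|/\ell}$ with $c$ small, $\|\omega v\|_H^2\lesssim|\cE_z(v,\omega^2\bar v)|$.
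\end{enumerate}
\end{lemma}

\begin{proof}
Distinct points at distance at most $c\eps$ have weight at least $c\eps^{-k}$. This proves the inequality in (a) on balls of radius $c\eps/2$. The general case follows by chaining a bounded number of overlapping such balls.

Let $\tilde v$ be the $\mu$-average of $v$ against a smooth normalized bump of radius $\eps$. By (a), for any Borel set $S$ with $C\eps$-neighborhood $S'$,
\begin{equation}\label{eq:interp}
\|\nabla\tilde v\|_{L^2(S)}^2+\eps^{-2}\|\tilde v-v\circ T\|_{L^2(S)}^2\lesssim\cE(v;S').
\end{equation}
So (b) follows from the Sobolev inequality for $\tilde v$. If $k=2$, we use it on balls of radius $\ell$, with exponent $p=2+\log(\ell/r)$ and constant $C\sqrt p$.

For a real weight $\omega$, with primes denoting values at $y'$,
\[
\D v\,\D(\omega^2\bar v)=\tfrac12(\omega^2+\omega'^2)|\D v|^2+\tfrac12\D(\omega^2)\,\D v\,(\bar v+\bar v').
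\]
Young's inequality with a cut-off function $\omega$ gives (c). For the exponential weight we have $|\D\omega|\lesssim c\,\omega\eps/\ell$ on edges, so the last term can be absorbed when $c$ is small. This gives (d), because $|s+zs'|\gtrsim s+|z|s'$ for $s,s'\ge0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Consider regular configurations, points $x_n$ with $\varrho_n(x_n)\to\varrho_*$, and radii $\eps\ll r\ll1$. Use the coordinates $a=\pi_{x_n}(y)/r$. Suppose that, for some fixed $R$,
\[
\|v_n\|_{x_n,Rr}^2+r^{2-k}\cE(v_n;B_{Rr}(x_n))\lesssim1 .
\]
Along a subsequence, $v_n\circ T$ converges in $L^2_{\rm loc}(\{|a|<R\})$ to some $v_\infty\in H^1_{\rm loc}$. For every continuous vector field $\Psi$ with compact support in $\{|a|<R\}$,
\begin{equation}\label{eq:weak}
\frac{r^{2-k}}{\eps^2}\iint w\,\D v_n\,\Psi(a)\cdot\D a\,d\mu\,d\mu\to C_2\varrho_*^2\int\Psi\cdot\nabla v_\infty\,da .
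\end{equation}
If $(r^2Lv_n)\circ T\rightharpoonup f_\infty$ in $L^2_{\rm loc}$, then $-\kappa\Delta_{\R^k}v_\infty=f_\infty$.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{eq:interp} and Rellich's theorem. By the energy bound, it suffices to prove \eqref{eq:weak} for smooth $\Psi$. Pull both integrals back by $T$, and replace the weights and densities by the flat weight and $\varrho_*$. The error is $o(1)$ by \eqref{eq:T}, Lemma~\ref{lem:basic}(a) and Cauchy--Schwarz. With $e=\eps/r$, a change of variables turns the resulting expression into
\[
\varrho_*^2\int(v_n\circ T)(a)\int e^{-k-2}\eta(|t|/e)\,\big(\Psi(a-t)-\Psi(a)\big)\cdot t\,dt\,da .
\]
The inner integral tends uniformly to $-C_2\operatorname{div}\Psi$, which proves \eqref{eq:weak}. For the last assertion, take $\Psi=\nabla\phi$ and use $\deg=C_1\varrho_*+o(1)$ near $x_n$.
\end{proof}

\begin{lemma}\label{lem:flat}
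There is a constant $C$ with the following property. For each $\theta\in(0,\frac18)$ there are $s_\theta\in(0,\theta)$ and $C_\theta$ such that, for large $n$, regular $\mu$, $\eps/s_\theta\le r\le s_\theta$, $y\in M$ and every $v$, we can find $c\in\mathbf C$ and $p\in T_yM\otimes\mathbf C$ with $r|p|\le C\|v\|_{y,r}$ and
\[
\|v-c-p\cdot(\cdot-y)\|_{y,\theta r}\le C\theta^2\|v\|_{y,r}+C_\theta r^2\|Lv\|_{y,r}.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $n\to\infty$, $s_\theta\to0$ and $C_\theta\to\infty$. Normalize $\|v\|_{y,r}=1$. The failure of the inequality for $c=0$ and $p=0$ forces $r^2\|Lv\|_{y,r}\to0$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:compact}, a subsequence converges to a harmonic function on $\{|a|<\frac12\}$, whose $L^2$ norm is bounded independently of $\theta$. Its first-order Taylor polynomial at $0$ has bounded coefficients and approximates it within $C\theta^2$ on $\{|a|\le\theta\}$. This contradicts the failure of the inequality if the constant in the statement is large enough.
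\end{proof}

\subsection{Results on independent samples}

\begin{lemma}\label{lem:conc}
Let $Y_1,\dots,Y_{n'}$ be independent, $n'\le n$, and let $F$ be a function of them with $|F|\le1$. For $j\ge2$, let the function $F_j$, with $|F_j|\le1$, and the event $\mathcal N_j$ not depend on $Y_j$. Suppose that, outside $\mathcal N_j$,
\[
|F-F_j|\le t,\qquad\E_{Y_j}|F-F_j|^2\le s^2/n .
\]
Then, for every $a>0$,
\[
\big|F-\E[F\mid Y_1]\big|\le C_a\big(s\sqrt{\log n}+t\log n\big)+n^{-a}
\]
with probability at least $1-2n^{-a}-4n^a\sum_j\mathbb P(\mathcal N_j)$.
\end{lemma}

\begin{proof}
Let $\E_{\le j}$ denote conditional expectation given $Y_1,\dots,Y_j$. The martingale differences of $F$ are $(\E_{\le j}-\E_{\le j-1})(F-F_j)$. Split $F-F_j$ according to $\mathcal N_j$ and its complement. The parts on the complements give martingale differences bounded by $2t$, with total conditional variance at most $s^2$. By Freedman's inequality \cite{Fr}, their sum exceeds $u$ in absolute value with probability at most $2\exp(-u^2/(2s^2+4tu))$. The other parts have total $L^1$ norm at most $4\sum_j\mathbb P(\mathcal N_j)$, and Markov's inequality applies.
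\end{proof}

Let $\mathcal S$ be the class of intersections of $M$ with at most $2k+3$ sets of the form $\{q\ge0\}$ or $\{q>0\}$, where $q$ is a polynomial of degree at most two on $\R^d$. It has finite VC dimension. The relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL} and the Borel--Cantelli lemma give the following.

\begin{lemma}\label{lem:vc}
Almost surely, for large $n$, the empirical measure $\mu$ of $X_1,\dots,X_n$ satisfies
\[
|\mu(S)-\nu(S)|\lesssim\sqrt{\nu(S)\log n/n}+\log n/n\qquad\text{for all }S\in\mathcal S .
\]
\end{lemma}

\end{document}
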